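# Forbidden Minors for Exact Relaxations of Multicut and Lifted Multicut Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

The *multicut problem*, also known as correlation clustering, and the *lifted multicut problem* have a canonical linear programming relaxation. We ask for which signs of the costs this relaxation is exact regardless of their magnitudes. Lifted edges, if there are any, are assumed to be repulsive.

Firstly, we show for arbitrary graphs that the optimum is certified by an integral packing of conflicted cycles, for all integer costs with the given signs, if and only if the signed graph has neither an odd star nor a crossed square as a minor. This answers a question of Cornaz (2011) on the equality of maximum integer multiflows and minimum multicuts.

Secondly, we show for planar graphs that the relaxation is exact if and only if there is no odd star minor. This answers a question of Lange (2020). Without planarity, we show that every obstruction besides odd stars and odd circuits comes from a minimally non-ideal clutter with a fat core.

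## 1 Introduction

The lifted multicut problem (Keuper et al., 2015) asks for a cheapest partition of a graph $G=(V,E)$ into connected node sets. A cost is incurred for every separated pair of nodes in $E\cup F$, where $F$ is a set of non-adjacent pairs called *lifted edges*. The case $F=\emptyset$ is the multicut problem (Chopra and Rao, 1993).

**Definition 1** (Horňáková et al., 2017). Let $G=(V,E)$ be connected, let $\widehat G=(V,E\cup F)$ with $E\cap F=\emptyset$, and let $c\in\mathbb R^{E\cup F}$. The *lifted multicut problem* consists in minimizing $c^\top x$ over all $x\in\{0,1\}^{E\cup F}$ with

$$x_e\le \sum_{e'\in C\setminus\{e\}}x_{e'}\quad\text{for all cycles } C \text{ of } G \text{ and } e\in C,\tag{1}$$

$$x_{uw}\le \sum_{e\in P}x_e\quad\text{for all } uw\in F \text{ and } uw\text{-paths } P \text{ of } G,\tag{2}$$

$$1-x_{uw}\le \sum_{e\in \delta}(1-x_e)\quad\text{for all } uw\in F \text{ and } uw\text{-cuts } \delta \text{ of } G.\tag{3}$$

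Its *canonical relaxation* admits all $x\in[0,1]^{E\cup F}$ that satisfy (1)–(3).

Naumann et al. (2024) study when individual inequalities of this relaxation define facets. We study when the inequalities together suffice to solve the problem.

**Definition 2.** A *sign pattern* is a signed graph $S=(V,E^+,E^-)$ with $E^+\subseteq E$ and $E^-=(E\cup F)\setminus E^+$. It is *exact* if the canonical relaxation has an integral optimal solution for every $c$ that is non-negative on $E^+$ and non-positive on $E^-$.

For $F=\emptyset$, this covers every choice of signs. A *minor* of a signed graph is obtained by deleting edges of either sign, deleting isolated nodes and contracting positive edges, with loops discarded. Three kinds of minors occur in our results:

- An *odd star* consists of a center joined by positive edges to an odd number $k\ge3$ of leaves, and a cycle of negative edges through the leaves.
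- An *odd circuit* consists of a positive cycle of odd length $k\ge5$, and a negative edge between any two nodes at distance two on it.
- The *crossed square* consists of a positive cycle of length four and its two diagonals, which are negative.

We prove that odd stars and the crossed square are the only obstructions to an integral min–max relation (Theorem 1). We also prove that odd stars are the only obstructions to exactness when $\widehat G$ is planar (Theorem 2). For exactness in non-planar graphs, our classification (Theorem 3) leaves one case open.

## 2 Related Work

Lifted multicut polytopes are studied by Horňáková et al. (2017), Andres et al. (2023) and Naumann et al. (2024). The last of these show that it is NP-hard to recognize the facets among the inequalities (3). The restriction to conflicted cycles that we use is taken from Lange et al. (2018).

The integral min–max relation holds for one negative edge (Ford and Fulkerson, 1956), and exactness holds for two (Hu, 1963). For series-parallel signed graphs, Chopra (1994) proves exactness and Cornaz (2011) proves the integral relation; see also Barbato et al. (2022). Cornaz asks in which signed graphs the integral relation holds and conjectures a characterization by forbidden minors. He calls the minors above *strong minors*. For planar signed graphs, minimum multicuts exceed maximum integer multiflows by at most a constant factor (Garg et al., 2020; Huang et al., 2020).

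The closest earlier work is by Lange (2020), who calls exact signed graphs *flow-partitionable*. He lists as obstructions the odd stars, the odd circuits and one further graph, the flow-split-$K_5$. He characterizes exactness when the positive subgraph is a tree or a cycle, and he shows that an obstruction has a fat core if its fractional vertex is non-zero on a negative edge. He asks whether every planar signed graph without an odd star minor is exact.

For cycles with an odd number of negative edges, which correspond to partitions into two sets, the analogous characterizations are due to Seymour (1977) and Guenin (2001). Their proofs rely on these cycles forming a binary clutter, which conflicted cycles in general do not. From Guenin (2001) and Schrijver (2002), we take the idea of applying Lehman's theorem to the minimum members and covers through a single edge. The gluing at two nodes in Section 4 is a standard 2-sum argument, as in Seymour (1981).

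## 3 Preliminaries

Let $S=(V,E^+,E^-)$ be a signed graph, possibly with parallel elements, and let $S^+=(V,E^+)$. From here on, we call the elements of $E^+$ *edges* and those of $E^-$ *demands*. Paths, adjacency, components and blocks refer to $S^+$. Planarity refers to edges and demands together.

A *demand path* is a path between the ends of a demand. Together with that demand, it forms a *conflicted cycle*. For disjoint node sets or nodes $X$ and $Y$, we write $X\sim Y$ if a demand joins them. A *split* of a connected graph is a partition of its nodes into two connected sets. Any two disjoint non-empty connected sets extend to a split.

We define
$$Q(S)=\{z\in\mathbb R_{\ge0}^{E^+\cup E^-}\mid z(C)\ge1\text{ for all conflicted cycles }C\}.$$

Let $\omega$ be a non-negative integer weighting of the edges and demands. The *disagreement* of a partition of $V$ is the weight of the edges between classes plus that of the demands within classes. Let $\tau(S,\omega)$ be the least disagreement. It equals the minimum of $\omega^\top z$ over the integral $z\in Q(S)$. Let $\nu(S,\omega)$ be the greatest size of a *packing*, i.e. a multiset of conflicted cycles that uses each element $e$ at most $\omega_e$ times. Then
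$$\nu(S,\omega)\le\min_{z\in Q(S)}\omega^\top z\le\tau(S,\omega).$$

Integrality of $Q(S)$ is inherited by minors, and so is the property that $\nu=\tau$ for all $\omega$. Indeed, deleting an element amounts to giving it weight zero. Contracting an edge amounts to giving it a large weight and deleting the elements parallel to it.

**Lemma 1.** *A sign pattern $S$ is exact if and only if $Q(S)$ is integral.*

*Proof.* For $x$ feasible in the canonical relaxation, let $z_e=x_e$ on $E^+$ and $z_e=1-x_e$ on $E^-$. Then $z\in Q(S)$ by (1) and (2), and $c^\top x=|c|^\top z+c(E^-)$.

Conversely, let $z\in Q(S)$. Define $x_{uw}$ as the minimum of $1$ and the distance of $u$ and $w$ in $S^+$ with edge lengths $z$. The triangle inequality gives (1) and (2). If $x_{uw}<1$, a shortest $uw$-path meets each $uw$-cut in an edge $e$ with $x_e\le x_{uw}$, which gives (3). Moreover, $x_e\le z_e$ on $E^+$ and $1-x_e\le z_e$ on $E^-$, so $c^\top x\le|c|^\top z+c(E^-)$.

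Both constructions preserve integrality. Thus, $S$ is exact if and only if every non-negative objective attains its minimum over $Q(S)$ at an integral point. ∎

The next two lemmata are our tools for finding minors.

**Lemma 2.** *If an $ab$-path and an $a'b'$-path in a connected graph share an edge, some split separates both $a$ from $b$ and $a'$ from $b'$.*

*Proof.* For any node $v$, the common edge has an end other than $v$. This end reaches both $\{a,b\}$ and $\{a',b'\}$ along the given paths while avoiding $v$. By Menger's theorem, there are two disjoint paths from $\{a,b\}$ to $\{a',b'\}$. Extend them to a split. ∎

**Lemma 3.** *Let $Z,L_1,\dots,L_k$ with $k\ge3$ be disjoint connected sets such that each $L_i$ is adjacent to $Z$ and $L_1\sim L_2\sim\dots\sim L_k\sim L_1$. If $k$ is odd or $L_1$ is adjacent to $L_k$, then $S$ has an odd star minor.*

*Proof.* If $k$ is even, replace $L_1$ and $L_k$ by their union. Then contract each set and delete all superfluous elements. ∎

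We call $Z$ the *center* and the sets $L_i$ the *leaves*.

## 4 Integral Packings

This section determines the signed graphs to which the max-flow min-cut theorem extends in its integral form.

**Theorem 1.** *For any signed graph $S$, the following are equivalent:*

1. *$\nu(S,\omega)=\tau(S,\omega)$ for all non-negative integer weights $\omega$, i.e. the system defining $Q(S)$ is totally dual integral.*
2. *$S$ has neither an odd star nor the crossed square as a minor.*

Giving the demands large weights shows that, under Condition 2, the maximum value of an integer multiflow equals the minimum capacity of a multicut.

The proof uses two notions, both for connected $S^+$. An orientation of the demands is *coherent* if, for every split, all demands across it point the same way. A *ring* is a partition $(X,Y,Z)$ of $V$ into three connected, pairwise adjacent sets with $X\sim Y\sim Z\sim X$.

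We show that a coherent orientation yields the min–max relation, that only a ring can prevent such an orientation, and that a ring makes $S$ decomposable.

**Lemma 4.** *If $S^+$ is connected and $S$ has a coherent orientation, then $\nu(S,\omega)=\tau(S,\omega)$ for all $\omega$.*

*Proof.* Replace every edge by two opposite arcs of profit $0$. Replace every demand, oriented from $s$ to $t$, by an arc from $t$ to $s$ of profit $1$. Use the weights as capacities.

By network flow duality, there are an integral circulation $f$ and a potential $\varphi\colon V\to\mathbb Z$ such that the profit of $f$ equals
$$\sum_{uv\in E^+}\omega_{uv}\,|\varphi(u)-\varphi(v)|+\sum_{(s,t)\in E^-}\omega_{st}\max\{0,\,1+\varphi(s)-\varphi(t)\}.$$
This is at least the disagreement of the partition into level sets of $\varphi$, and hence at least $\tau$. We may assume that $f$ uses no two opposite arcs of an edge.

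It remains to extract one conflicted cycle from $f$ per unit of profit. Let the arc of the demand $(s,t)$ carry flow, and let $R$ be the set of nodes reachable from $s$ along edge arcs that carry flow.

Assume $t\notin R$. Let $W$ be the component of $S^+-R$ containing $t$. Then $(V\setminus W,W)$ is a split. No edge arc carries flow into $W$, by the definition of $R$. No demand arc enters $W$, by coherence. But the arc from $t$ to $s$ carries flow out of $W$, which is impossible for a circulation.

Thus, $t\in R$. We subtract one unit of flow along the resulting conflicted cycle and repeat. ∎

**Lemma 5.** *If $S^+$ is connected and $S$ satisfies Condition 2 and has no ring, then $S$ has a coherent orientation.*

*Proof.* We need the following elementary fact, whose proof is in the appendix.

> **Claim 1.** If $S$ has no crossed square minor, two oriented demands cannot point the same way across one split and opposite ways across another.

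The edges across a split lie in a single block, and we say that the split *belongs* to that block. A demand *uses* a block if its paths contain an edge of the block. In this case, every edge of the block lies on one of its paths.

In a first step, we consider one block $B$. If any demand uses $B$, fix one such demand $h_0=(s_0,t_0)$. By Lemma 2, each other demand using $B$ crosses some split together with $h_0$. We orient it so that it agrees with $h_0$ on that split. By Claim 1, it then agrees with $h_0$ on every split that both cross.

Assume that a split $(Y,V\setminus Y)$ belongs to $B$, that $(s_1,t_1)$ points into $Y$, and that $(s_2,t_2)$ points out of $Y$. Then $h_0$ does not cross this split, and by symmetry $s_0,t_0\notin Y$. Take an $s_0t_0$-path through an edge across the split. Its part before the first visit to $Y$ and its part after the last visit extend to a split $(X,Z)$ of $S^+-Y$ with $s_0\in X$ and $t_0\in Z$. The sets $X,Y,Z$ are pairwise adjacent.

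Agreement with $h_0$ on $(X\cup Y,Z)$ forces $s_1\in X$. Agreement on $(X,Y\cup Z)$ forces $t_2\in Z$. Thus, $(X,Y,Z)$ is a ring, a contradiction. Hence the chosen orientation, and likewise its reverse, is coherent on all splits belonging to $B$.

In a second step, we combine the blocks. At a cut node $v$, each block containing $v$ corresponds to a component $K$ of $S^+-v$, and the split $(K,V\setminus K)$ belongs to that block. In the orientation of that block, the demands across this split therefore all point into $K$ or all point out of $K$. By Lemma 3 with center $v$, the relation $\sim$ defines a bipartite graph on these components.

Traverse the block tree from a root block. At each cut node, properly color this bipartite graph with the colors "in" and "out", consistently with the orientation of the parent block. Reverse the orientations of the child blocks as needed to match their colors.

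A demand that uses two blocks at $v$ has its ends in the corresponding components, so it receives the same orientation from both. The blocks used by a demand form a path in the block tree. Hence the orientations combine to a coherent one. ∎

**Lemma 6.** *If $S$ satisfies Condition 2 and has a ring, there are distinct nodes $x,y$ such that*

1. *$x$ and $y$ are joined by both an edge and a demand, or*
2. *$V\setminus\{x,y\}$ can be partitioned into two non-empty sets with no edge and no demand between them.*

*Proof.* Choose a ring $(X,Y,Z)$ with $|Z|$ maximum. Call a node of $X$ a *$Y$-port* if an edge joins it to $Y$, a *$Y$-terminal* if a demand does, and a *$Y$-node* in either case. Use the same terms for $Z$.

Assume that $S^+[X]$ contains two disjoint paths from $Y$-nodes to $Z$-nodes, and extend them to a split $(X_1,X_2)$ of $S^+[X]$. Both sides contain $Y$-nodes, and there is at least one $Y$-port and at least one $Y$-terminal. Thus, some $Y$-port and some $Y$-terminal lie on different sides, say in $X_1$ and $X_2$, respectively. Likewise, some $Z$-port and some $Z$-terminal lie on different sides.

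- If this $Z$-port is in $X_1$, we obtain an odd star with center $X_1$ and leaves $X_2,Y,Z$.
- If it is in $X_2$, the sets $Y,X_1,X_2,Z$, in this cyclic order, give a crossed square.

Both are excluded. By Menger's theorem, there is an $x\in X$ such that no component of $S^+[X]-x$ contains both a $Y$-node and a $Z$-node.

Next, assume there is a sequence $K_0\sim K_1\sim\dots\sim K_j$ of such components in which $K_0$ contains a $Y$-node and $K_j$ contains a $Z$-node. Take a shortest one. Then $j\ge1$, and its inner components contain no $Y$-node and no $Z$-node.

Let $Y'$ be the union of $Y$ and all components containing a $Y$-port, and define $Z'$ analogously. These sets are disjoint, connected, and adjacent to each other and to $x$, and $Y'\sim Z'$. Either $K_0\subseteq Y'$, or $K_0$ is disjoint from $Y'\cup Z'$ and $Y'\sim K_0$. The analogous statement holds for $K_j$ and $Z'$.

We thus obtain a sequence $Y'\sim\dots\sim Z'$ of disjoint connected sets adjacent to $x$. By Lemma 3, it has only two terms. Hence $j=1$, $K_0\subseteq Y'$ and $K_1\subseteq Z'$. But then $(X\setminus K_1,Y,Z\cup K_1)$ is a ring, contrary to the choice of $Z$.

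Let $M_X$ be the union of all components that are reachable under $\sim$ from a component with a $Y$-node. We have shown that $M_X$ contains no $Z$-node. Every $Y$-node lies in $M_X\cup\{x\}$, and no edge or demand joins $M_X$ to $X\setminus(M_X\cup\{x\})$.

Define $y\in Y$ and $M_Y$ symmetrically, and let $M=M_X\cup M_Y$. No edge or demand joins $M$ to $V\setminus(M\cup\{x,y\})$, a set that contains $Z$. If $M\neq\emptyset$, the second alternative holds. If $M=\emptyset$, all edges and demands between $X$ and $Y$ join $x$ and $y$, and the first holds. ∎

*Proof of Theorem 1.* For necessity, take unit weights. An odd star with $k$ leaves has $k$ conflicted cycles. Each contains two edges, and each element lies in at most two of them. Thus, $\nu\le k/2\le\tau$, and $\nu<\tau$ because $k$ is odd. The crossed square has $\nu=1$ and $\tau=2$.

For sufficiency, take a counterexample $(S,\omega)$ that minimizes first $|V|$ and then the total weight, and delete all elements of weight zero. Then $S^+$ is connected, since its components could otherwise be treated separately. By Lemmata 4 and 5, $S$ has a ring, so Lemma 6 applies.

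In its first alternative, lower the weights of the parallel edge and demand by one. The disagreement of every partition drops by exactly one. Adding their common conflicted cycle to an optimal packing for the lowered weights gives $\nu=\tau$.

In its second alternative, $S$ is the union of two signed graphs $S_1,S_2$ with fewer nodes that share the nodes $x,y$ and no element. Let $a_i$ be the least disagreement in $S_i$ with $x$ and $y$ in the same class, and $b_i$ the least with $x$ and $y$ in distinct classes. Then
$$\tau(S,\omega)=\min\{a_1+a_2,\ b_1+b_2\}.$$
If $a_i\le b_i$ for both $i$, or $a_i\ge b_i$ for both $i$, the union of optimal packings of $S_1$ and $S_2$ has size $\tau$. Otherwise, by symmetry,
$$\lambda:=\min\{a_1-b_1,\ b_2-a_2\}>0.$$

There is an $xy$-path in $S_2$, since otherwise $x$ and $y$ could be separated at no cost, contrary to $a_2<b_2$. Thus, adding to $S_1$ an edge $xy$ of weight $\lambda$ yields a minor of $S$. By minimality, this minor has a packing of size $\min\{a_1,b_1+\lambda\}=b_1+\lambda$. At most $b_1$ of its cycles avoid the new edge, so exactly $\lambda$ use it. Each of these passes from $x$ to $y$ through $S_1$ using exactly one demand.

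Consequently, adding to $S_2$ a demand $xy$ of weight $\lambda$ also yields a minor of $S$. It has a packing of size $\min\{a_2+\lambda,b_2\}=a_2+\lambda$, in which exactly $\lambda$ cycles use the new demand.

Pair the cycles through the two new elements, remove these elements, and glue each pair at $x$ and $y$. Together with the remaining cycles, this gives a packing in $S$ of size $b_1+a_2+\lambda=\tau(S,\omega)$, a contradiction. ∎

## 5 Exactness of the Canonical Relaxation

The crossed square is exact by Hu's theorem, so exactness requires a different argument. We work with the face of $Q(S)$ on which all demand variables vanish:
$$P(S)=\{z\in\mathbb R_{\ge0}^{E^+}\mid z(A)\ge1\text{ for all demand paths }A\}.$$

**Definition 3.** A signed graph $S$ is *critical* if $P(S)$ is not integral and $P(S')$ is integral for every proper minor $S'$.

A *clutter* is a family of sets none of which contains another, and a *cover* is a set that meets every member. A clutter is *minimally non-ideal* if its fractional covering polyhedron is not integral but becomes integral whenever a coordinate is set to zero or projected out. A *degenerate projective plane* of order $t$ has the members $\{e_1,\dots,e_t\}$ and $\{e_0,e_i\}$ for $1\le i\le t$.

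**Lehman's theorem** (Lehman, 1990; see Seymour, 1990, and Lange, 2020, Theorem 1). *Let a minimally non-ideal clutter on $n$ elements be given that is not a degenerate projective plane of order at least three. It has exactly $n$ smallest members $A_1,\dots,A_n$ and exactly $n$ smallest covers $B_1,\dots,B_n$. There are integers $r\ge2$ and $d\ge1$ such that $|A_i|=r$, $|B_i|=(n+d)/r$, and every element lies in exactly $r$ of the $A_i$. For a suitable indexing,*

$$|A_i\cap B_j|=\begin{cases}d+1&i=j\\1&i\ne j,\end{cases}\qquad |\{i\mid e\in A_i,\ f\in B_i\}|=\begin{cases}d+1&e=f\\1&e\ne f.\end{cases}\tag{4}$$

The family of the $A_i$ is the *core*. It is called *fat* if $d\ge2$. By (4), the vectors $\mathbb 1_{A_i}$ are linearly independent.

Let $S$ be critical. Then $S^+$ is connected and no two demands are parallel. No edge $e$ joins the ends of a demand, as otherwise $P(S)=[1,\infty)\times P(S-e)$. It follows that the inclusion-minimal demand paths form a minimally non-ideal clutter.

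As observed by Lange (2020), this clutter is not a degenerate projective plane of order $t\ge3$. Otherwise, each edge of the path $\{e_1,\dots,e_t\}$ contains exactly one end of $e_0=uv$, so this path contains two edges $um$ and $mv$. Then $mv$ joins the ends of the demand path $\{e_0,um\}$, which is excluded.

Hence Lehman's theorem applies, and we use its notation for $S$. The ends of every demand are joined by some $A_i$, since otherwise $\frac1r\mathbb 1$ would remain a vertex after deleting that demand.

**Lemma 7.** *Any critical signed graph with $r=2$ is an odd star or an odd circuit.*

**Lemma 8.** *No critical signed graph has $r\ge3$ and $d=1$.*

**Lemma 9.** *Any critical signed graph with $d\ge2$ is non-planar.*

**Theorem 2.** *For any planar signed graph $S$, the polyhedron $Q(S)$ is integral if and only if $S$ has no odd star minor. In particular, a sign pattern of a planar graph $\widehat G$ is exact if and only if it has no odd star minor.*

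**Theorem 3.** *Any critical signed graph is an odd star, is an odd circuit, or is non-planar and has a fat core.*

Theorem 3 is the conjunction of the three lemmata. We derive Theorem 2 from it and prove the lemmata afterwards.

*Proof of Theorem 2.* In an odd star, the vector with value $\frac12$ on edges and $0$ on demands is a vertex of $Q$. This gives necessity.

Let $S$ be planar with $Q(S)$ not integral. As in Demaine et al. (2006), replace each demand $st$ by a new node $t'$, an edge $tt'$ and a demand $st'$. The resulting signed graph $S^\circ$ is planar, and $P(S^\circ)=Q(S)$. Thus, $S^\circ$ has a planar critical minor $T$.

Odd circuits are non-planar. The underlying graph for $k=5$ is $K_5$. For $k\ge7$, contracting $v_1v_3$ and $v_2v_4$, where $v_1,\dots,v_4$ are consecutive, gives the underlying graph for $k-2$. By Theorem 3, $T$ is therefore an odd star.

If a new edge $tt'$ survived in $T$, then $t'$ would have one edge and at most one demand. An odd star has no such node. Thus, each new edge is either contracted, or deleted together with $t'$ and its demand. Hence $T$ is a minor of $S$.

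The second statement follows from Lemma 1. ∎

For the proofs of the lemmata, we say that two edges form a *wedge* if they form a path whose ends are non-adjacent and joined by a demand. An *odd necklace* is a cyclic sequence of an odd number of edges in which any two consecutive edges form a wedge.

The edges of a shortest odd necklace are distinct. After deleting all demands with adjacent ends and all edges outside this necklace, $\frac12\mathbb 1$ is a vertex of $P$. Thus:

$$\text{No proper minor of a critical signed graph has an odd necklace.}\tag{5}$$

*Proof of Lemma 7.* For $r=2$, the sets $A_i$ are exactly the wedges. Let $\Omega$ be the graph on $E^+$ whose adjacent pairs are the wedges. It is 2-regular, and its cycles are odd by linear independence. By (5), it is a single odd cycle.

In particular, $S^+$ is simple, as parallel edges would give a 4-cycle in $\Omega$. If $S$ has an odd star minor, it equals this minor by (5). We therefore assume that it has none, and show that $S^+$ is a cycle. We use two claims that are proven in the appendix.

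> **Claim 2.** $S^+$ is 2-connected.

> **Claim 3.** Let $vb$ and $vw$ be edges with $b\sim w$. Let $X\subseteq V\setminus\{v,b,w\}$ be connected and adjacent to $v$, with $X\sim b$. Then some wedge with middle node $w$ has both ends in $X$.

No three consecutive edges $va,vb,vw$ of $\Omega$ share a node, as Claim 3 would fail for $X=\{a\}$. Hence $\Omega$ lists the edges along an Euler tour of $S^+$.

Assume that $S^+$ is not a cycle. A shortest closed segment of the tour is then a cycle $v_0v_1\dots v_m$ with $v_m=v_0$ and $m<n$. It satisfies $v_{i-1}\sim v_{i+1}$ for $1\le i\le m-1$. We have $m\neq3$ because the ends of demands are non-adjacent, and $m\ne4$ because $\Omega$ has no 4-cycle.

Let $v=v_0$ and $b=v_{m-1}$, and let $vw$ be the edge that follows $bv$ on the tour. Then $b\sim w$.

Suppose $w=v_i$ for some $i$. As $v\sim v_2$ and $v\sim v_{m-2}$, we have $3\le i\le m-3$. We obtain an odd star with center $v$ and leaves
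$$\{v_1,\dots,v_{i-1}\},\quad\{v_i\},\quad\{v_{i+1},\dots,v_{m-1}\}.$$

Suppose instead that $w$ is not on the cycle. Claim 3 applies to $X=\{v_1,\dots,v_{m-2}\}$, since $v_{m-3}\sim b$. Thus, $w$ has neighbors $v_i$ and $v_j$ with $1\le i$ and $i+2\le j\le m-2$. For $k=\max\{i,2\}$, we obtain an odd star with center $w$ and leaves
$$\{v\},\quad\{v_1,\dots,v_k\},\quad\{v_{k+1},\dots,v_{m-1}\}.$$
Its demands are $vv_2$, $v_{k-1}v_{k+1}$ and $v_{m-2}v$.

Both cases are contradictory, so $S^+$ is a cycle. Its length is odd, any two consecutive edges form a wedge, and every demand belongs to a wedge. Hence $S$ is an odd circuit. ∎

The remaining two proofs share a construction. Fix an edge $e=uv$. By (4), we can number the core so that $e\in A_i\cap B_i$ for $1\le i\le d+1$. For distinct $i,j\le d+1$, (4) gives

$$A_i\cap A_j=B_i\cap B_j=A_i\cap B_j=\{e\}.\tag{6}$$

Let $S_{ij}$ be obtained by contracting all edges outside $B_i\cup B_j$. We keep the names $u,v$ for the ends of $e$.

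As $B_i$ is a minimal cover, it consists of exactly the edges between distinct components of $S^+-B_i$, and the same holds for $B_j$. Consequently, no edge of $B_i\cup B_j$ becomes a loop, and no edge becomes parallel to $e$. No demand becomes a loop, and every demand path of $S_{ij}$ meets both $B_i$ and $B_j$.

Call two edges of $S_{ij}$ other than $e$ *linked* if they form a demand path. The following is proven in the appendix.

> **Claim 4.** Any two edges of $S_{ij}$ other than $e$ are joined by a sequence of edges in which consecutive edges are linked.

*Proof of Lemma 8.* Let $r\ge3$ and $d=1$. Obtain $T$ from $S_{12}$ by keeping one edge of each parallel class. Claim 4 remains true in $T$. As $|B_1\cup B_2|=2(n+1)/r-1<n$, the minor $T$ is proper. We contradict (5) by finding an odd necklace in a minor of $T$.

Give color $i$ to the edges of $B_i\setminus\{e\}$. Linked edges have different colors. A demand of $T$ with adjacent ends must join $u$ and $v$. Thus, two linked edges form either a wedge or a triangle with $e$.

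For $i\in\{1,2\}$, the path $A_i$ becomes a demand path consisting of $e$ and one edge $b_i$ of color $i$. This path is a wedge, so $b_i$ lies in no triangle with $e$.

Take a shortest sequence of linked edges from $b_1$ to $b_2$. It has an odd number of steps. If all steps are wedges, adding $e$ gives an odd necklace.

Otherwise, let $f,g$ be the first consecutive edges that form a triangle with $e$, say $f=vw$ and $g=uw$. As $f\ne b_1$ and $g\ne b_2$, the edge $f$ has a predecessor $f'$ and $g$ has a successor $g'$. The pair $f',f$ is a wedge by the choice of $f$. The pair $g,g'$ is a wedge because $g$ lies in only one triangle with $e$.

*Case 1: $g'$ forms a wedge with $e$.* Then $g'=ux$ for a node $x$ with $x\sim v$ and $x\sim w$ that is adjacent to neither $v$ nor $w$. The edge $f'$ thus joins $v$ or $w$ to a node outside $\{u,v,w,x\}$. Contracting $f'$ creates the demand $vw$. We obtain an odd star with center $u$ and leaves $v,w,x$, whose edges form an odd necklace.

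*Case 2: $g'$ forms no wedge with $e$.* Let $W$ be the sequence $e,b_1,\dots,f$, and let $\ell$ be its number of steps. All these steps are wedges. Neither $g$ nor $g'$ forms a wedge with an edge of $W$. This follows from the choice of a shortest sequence, the triangle $e,f,g$, and the assumption of this case.

For $g^*\in\{g,g'\}$, delete all edges outside $W\cup\{g^*\}$ and contract $g^*$. Every step of $W$ remains a wedge, since its ends could only become adjacent if $g^*$ formed a wedge with an edge of $W$.

- If $\ell$ is odd, choose $g^*=g$. Then $f$ becomes parallel to $e$, and $W$ closes to an odd necklace of length $\ell$.
- If $\ell$ is even, choose $g^*=g'$. The nodes $u,v,w$ remain distinct, and the demand of the wedge $g,g'$ now joins $u$ and $w$. These nodes are non-adjacent because $g$ has been deleted. Thus, $f$ and $e$ form a wedge, and $W$ is an odd necklace of length $\ell+1$. ∎

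*Proof of Lemma 9.* Let $d\ge2$, and assume that $S$ is embedded in the sphere. For $i\in\{1,2,3\}$, let $C_i$ be the conflicted cycle formed by $A_i$ and its demand.

In a first step, we show that $C_i\cap C_j$ is a path for $i\ne j$. Each $A_i$ is a shortest path between its ends. Suppose that $A_i$ and $A_j$ share a node $w\notin\{u,v\}$. Then $w$ lies on the same side of $e$ in both, say that of $u$.

Exchanging their $wu$-subpaths gives two walks of length $r$ between ends of demands. These are members $A_k,A_l$ of the core with $\mathbb 1_{A_k}+\mathbb 1_{A_l}=\mathbb 1_{A_i}+\mathbb 1_{A_j}$. By linear independence, the exchange turns $A_i$ into $A_j$ and vice versa. By (6), each of the two paths then consists of its $wu$-subpath and $e$. Hence $w$ is their common end, and they have the same demand $vw$.

Thus, $C_i\cap C_j$ is either $e$ alone or $e$ together with an incident demand. It follows that $C_i\cup C_j$ consists of three internally disjoint curves between two nodes, with $e$ on the common curve.

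Let $D_i$ be the closed disc bounded by $C_i$ on the left of $e$. Any two of these discs are nested, so we may assume $D_1\subseteq D_2\subseteq D_3$. Then the edges of $A_1\setminus\{e\}$ lie inside $C_2$, and those of $A_3\setminus\{e\}$ lie outside.

In a second step, we consider $S_{13}$. By (6), all nodes of $C_2$ are contracted into $u$ or $v$. Every other node of $S_{13}$ is a connected set disjoint from $C_2$, so it lies on one side of $C_2$. Every edge of $S_{13}$ other than $e$ has an end outside $\{u,v\}$ and lies on the same side as that end.

Two linked edges form a triangle with a demand. The nodes of this triangle outside $\{u,v\}$ are pairwise joined by edges or demands, so they lie on the same side of $C_2$. Hence linked edges lie on the same side, and by Claim 4 so do all edges of $(B_1\cup B_3)\setminus\{e\}$.

However, (4) shows that $A_1\cap B_1$ and $A_3\cap B_3$ each contain an edge other than $e$. By the first step, these edges lie on opposite sides of $C_2$, a contradiction. ∎

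## 6 Conclusion

Odd stars and the crossed square are the only obstructions to the integral min–max relation between partitions and packings of conflicted cycles. In planar signed graphs, odd stars are the only obstructions to exactness of the canonical relaxation.

We have not characterized exactness for non-planar graphs. Theorem 3 confines the remaining obstructions to fat cores. Only three fat cores of minimally non-ideal clutters appear to be known, each on at most ten elements (Cornuéjols et al., 2009; Lange, 2020). Any further critical signed graph with more than ten edges would therefore exhibit a new one. It remains open whether the flow-split-$K_5$ is the only obstruction with a fat core.

Our results also leave out lifted edges of positive cost. For these, the cut inequalities (3) affect the value of the relaxation, and Lemma 1 does not apply.

## A Additional Proofs

*Proof of Claim 1.* Let $(s,t)$ and $(s',t')$ be such demands. The first split gives a disjoint $ss'$-path $P_1$ and $tt'$-path $P_2$. The second gives a disjoint $st'$-path $R_1$ and $ts'$-path $R_2$. The existence of these paths implies that the four ends are distinct.

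Pass to a minimal minor that has two demands with four such paths. No edge lies in both $P_1\cup P_2$ and $R_1\cup R_2$, as it could be contracted. Every node lies in both, since a node on only one of the four paths could be contracted into a neighbor on that path.

Let $sa$ be the first edge of $R_1$, and let $tb$ be the first edge of $R_2$. If $a$ were on $P_1$, we could reroute $P_1$ through $sa$ and contract this edge. Thus, $a$ is on $P_2-t$, and likewise $b$ is on $P_1-s$.

Cut $P_1$ just before $b$ and $P_2$ just before $a$. The four resulting paths, containing $s,s',t,t'$ respectively, are adjacent in this cyclic order. Contracting them gives a crossed square. ∎

*Proof of Claim 2.* Assume $v$ is a cut node. If all components of $S^+-v$ are single nodes, the odd cycle $\Omega$ gives an odd star. So let $K$ be a component that contains an edge.

Take a maximal interval $R$ of $\Omega$ consisting of edges with no end in $K$. It is flanked by edges $vp$ and $vq$ with $p,q\in K$. We have $p\ne q$, since otherwise $\Omega$ would contain no edge of $K$.

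Let $f$ be an edge of a $pq$-path in $K$. The two edges that form wedges with $f$ cannot both contain $v$, as they would then form a triangle with $f$. Thus, $f$ lies in a wedge inside $K$. By Lemma 2, $K$ has a split $(K_1,K_2)$ with $p\in K_1$, $q\in K_2$ and $K_1\sim K_2$.

Contracting $K$ closes $R$ to a cyclic sequence of $|R|+1$ edges. Contracting $K_1$ and $K_2$ and deleting the edges between them closes $R$ to one of $|R|+2$ edges. In both, consecutive edges form wedges. One of the two is an odd necklace in a proper minor, contrary to (5). ∎

*Proof of Claim 3.* By Claim 2, each component of $S^+-\{v,b\}$ is adjacent to both $v$ and $b$.

Suppose that $w$ and $X$ lie in different components. Every edge other than $vb$ meets exactly one component. If the two edges of a wedge meet different components, these are related by $\sim$. As $\Omega-vb$ is connected, there are distinct components $K_0\sim K_1\sim\dots\sim K_j$ with $w\in K_0$ and $X\subseteq K_j$.

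This gives an odd star with center $v$. Its leaves are $K_0,K_1,\{b\}$ if $j=1$, and $K_0,K_1,K_2\cup\{b\}$ if $j\ge2$. Hence $w$ and $X$ lie in one component $K$.

Let $f=wy$ be the first edge of a shortest path from $w$ to $X$ in $K$. An edge that forms a wedge with $f$ and contains $v$ must be $vw$, since $v$ and $w$ are adjacent. One that contains $b$ must be $yb$, since $b$ and $w$ are non-adjacent. If both $vw$ and $yb$ formed wedges with $f$, the edges of the cycle $vwyb$ would form a 4-cycle in $\Omega$. Thus, $f$ lies in a wedge inside $K$.

Assume the ends of this wedge are not both in $X$. After contracting $X$ in $K$, they are joined by a path containing $f$, and so are $w$ and $X$. By Lemma 2, $K$ has a split $(K_1,K_2)$ with $w\in K_1$, $X\subseteq K_2$ and $K_1\sim K_2$. This gives an odd star with center $v$ and leaves $K_1,K_2,\{b\}$.

Hence both ends of the wedge are in $X$, and its middle node is $w$. ∎

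*Proof of Claim 4.* Let $K$ be a component of the graph defined by the relation "linked", and let $z=\mathbb 1_{K\cap B_i}-\mathbb 1_{K\cap B_j}$.

For $k\notin\{i,j\}$, the path $A_k$ meets $B_i\cup B_j$ either in $e$ alone or in two linked edges, one from each cover. Thus, $z(A_k)=0$.

By linear independence, the vectors satisfying these $n-2$ equations form a two-dimensional space. By (4), it is spanned by $\mathbb 1_{B_i}-\frac1r\mathbb 1$ and $\mathbb 1_{B_j}-\frac1r\mathbb 1$. Both have the entry $1-\frac1r$ at $e$, whereas $z_e=0$. Hence $z$ is a non-zero multiple of $\mathbb 1_{B_i}-\mathbb 1_{B_j}$, and $K=(B_i\cup B_j)\setminus\{e\}$. ∎
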